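\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{notation*}{Notation and Conventions}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Torus knot groups inject into concordance complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharlemann conjectured that the group of a torus knot injects into the fundamental group of the complement of every locally flat concordance starting at that knot. We prove this conjecture. The same conclusion is obtained for all $\Q$--anisotropic fibered knots and all iterated torus knots. It holds for a connected sum of positive and negative torus knots exactly when no two summands cancel.
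\end{abstract}

\maketitle

\section{Introduction}

A basic question about a concordance is how much of the knot group it can destroy. A concordance to the unknot always kills the longitude. If the Alexander polynomial is trivial, Freedman's work \cite{FQ} gives a locally flat concordance that kills the whole commutator subgroup. We call a knot $K$ \emph{concordance injective} if
$$\pi_1(S^3\setminus K)\longrightarrow \pi_1\big(S^3\times[0,1]\setminus C\big)$$
is injective for every locally flat concordance $C$ from $K$ to any knot. In Kirby's list \cite[Problem 1.43]{kirby}, Scharlemann asks whether such knots exist (the unknot aside) and conjectures that torus knots are examples.

Earlier results place conditions on the concordance. The problem list records the case of fibered concordances. Gordon \cite{gordon} showed that the group at the lower end of a ribbon concordance injects, and that $\Q$--anisotropic fibered knots are minimal under ribbon concordance. Casson and Gordon \cite{CG} related homotopy-ribbon disks of fibered knots to compressions of the monodromy, and Agol and Ren \cite{agol-ren} have recently developed this for ribbon concordances. Using instantons, Daemi--Scaduto \cite{DS} and Imori \cite{imori} extended $SU(2)$--representations of torus knot groups over \emph{smooth} concordances. The smooth case of the conjecture can be extracted from Imori's theorem, but gauge theory does not apply to locally flat annuli. In this paper we prove the conjecture as stated.

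\begin{theorem}\label{main}
Every torus knot is concordance injective.
\end{theorem}

\noindent One step of the proof resembles an argument of Allen \cite{allen}, which builds on Livingston \cite{livingston}. Jumps of the Levine--Tristram signature function force cyclotomic factors into the Alexander polynomial of every concordant knot, and when these factors use up the whole degree they determine the polynomial. For a torus knot the jumps account for all of the first homology of the fiber, so none of that homology dies in the infinite cyclic cover of the concordance complement. Two further steps take us from homology to the fundamental group:
\begin{itemize}
\item if any loop on the fiber dies, then an essential \emph{simple} loop dies in every unipotent representation;
\item a separating simple loop is detected by a representation to the Heisenberg group.
\end{itemize}
The first step adapts the loop theorem of Casson and Gordon \cite{CG}, and like theirs it rests on Maskit's planarity theorem \cite{maskit}. Working with unipotent coefficients is what removes the ribbon hypothesis. The duality statement behind it is a twisted form of Milnor's \cite{milnor}, in the spirit of \cite{COT}. The second step uses Dwyer's correspondence between cup products and unipotent matrices \cite{dwyer}.

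A fibered knot with fiber $F$ is \emph{$\Q$--anisotropic} if the intersection form does not vanish identically on any nonzero monodromy-invariant subspace of $H_1(F;\Q)$. Our argument proves the following.

\begin{theorem}\label{anisotropic}
Every $\Q$--anisotropic fibered knot is concordance injective.
\end{theorem}

\noindent This covers every fibered knot with irreducible Alexander polynomial, such as the figure-eight knot and the pretzel knot $P(-2,3,7)$. We expect that more is true:

\begin{conjecture}\label{conj}
Every $L$--space knot is concordance injective.
\end{conjecture}

We do not prove Conjecture \ref{conj}, but in Section \ref{general} we remove the anisotropy hypothesis for a large class of graph knots. This gives the conjecture for iterated torus knots, and a complete answer to Scharlemann's question for sums and differences of torus knots.

\begin{theorem}\label{sums}\
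\begin{itemize}
\item[(a)] Every iterated torus knot is concordance injective. In particular, every algebraic knot is.
\item[(b)] A connected sum of nontrivial torus knots, positive or negative, is concordance injective if and only if no summand is the mirror image of another.
\end{itemize}
\end{theorem}

\begin{notation*}
We write $X$ for the exterior of $K$ and $V$ for the exterior of a locally flat concordance starting at $K$. Such a concordance has a normal bundle \cite[Section 9.3]{FQ}, so $V$ is a compact oriented topological $4$--manifold with $X\subset\partial V$. The infinite cyclic covers are $X_\infty\subset V_\infty$, and $t$ generates the deck group. Coefficients are rational unless indicated. A simple closed curve on a surface is essential if it does not bound a disk; it may be parallel to the boundary.
\end{notation*}

\section{Preliminaries}

Let $K$ be a fibered knot with fiber $F$ and monodromy $h$. We identify $X_\infty$ with $F\times\R$ and $F$ with $F\times\{0\}$. Then $\pi_1F$ is the commutator subgroup of $\pi_1X$, and $t$ acts on $H_1(F)$ as $h$. This action preserves the nonsingular intersection form and has characteristic polynomial $\Delta_K(t)$. A subspace is \emph{isotropic} if the form vanishes on it.

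For $|\omega|=1$, the Hermitian form $i\,x\cdot\bar y$ is nonsingular on the generalized $\omega$--eigenspace of $H_1(F;\C)$. Its signature is the \emph{Milnor signature} $\mu_K(\omega)$ \cite{milnor}. These signatures are defined for any automorphism of a symplectic vector space, and they all vanish if there is an invariant isotropic subspace of half the dimension. They are related to the Levine--Tristram signature function $\sigma_K$ as follows.

\begin{theorem}[\cite{litherland, livingston, matumoto}]\label{signatures}\
\begin{itemize}
\item[(a)] The function $\sigma_K$ jumps by $\pm2\mu_K(\omega)$ at $\omega$.
\item[(b)] For coprime $p,q\geq2$, the roots of $\Delta_{T(p,q)}$ are simple, and they are the numbers $e^{2\pi ik/pq}$ with $p\nmid k$ and $q\nmid k$. If the cyclotomic polynomial $\phi_c$ divides $\Delta_{T(p,q)}$, then $\sigma_{T(p,q)}$ jumps by $-2$ at $e^{2\pi i/c}$.
\item[(c)] The jump functions of the nontrivial positive torus knots are linearly independent.
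\item[(d)] The $(p,q)$--cable of $J$ has signature function $\sigma_J(\omega^p)+\sigma_{T(p,q)}(\omega)$.
\end{itemize}
\end{theorem}

The inclusion $X\to V$ is a homology equivalence, so $V$ is a homology circle. The Wang sequence of the cover then gives the following.

\begin{theorem}[Milnor, \cite{milnor}]\label{finite}
The vector space $H_*(V_\infty)$ is finite dimensional, and $t-1$ is invertible on $H_j(V_\infty)$ for $j\geq1$.
\end{theorem}

Finally, we need a result on surfaces. A surface is \emph{planar} if it has genus zero. For an oriented surface, this means that all algebraic intersection numbers of closed curves vanish.

\begin{theorem}[Maskit, \cite{maskit}]\label{maskit}
Let $S$ be a connected oriented surface of finite type, and let $N$ be a normal subgroup of $\pi_1S$ whose covering surface is planar. Then $N$ is the normal closure of positive powers of finitely many disjoint simple closed curves.
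\end{theorem}

\section{Proof of the main theorem}

Fix a fibered knot $K$ and a concordance exterior $V$. We define a subgroup $N\subset\pi_1F$ that contains the kernel of $\pi_1X\to\pi_1V$, and prove in a series of steps that it is trivial.

Let $\Pi=\pi_1V_\infty$, and let $I\subset\Q[\Pi]$ be the augmentation ideal. A finite dimensional representation of $\Pi$ over $\Q$ or $\C$ is \emph{unipotent} if some power of $I$ acts as zero. Equivalently, it has a filtration with trivial quotients. The main examples are
$$A_k=\Q[\Pi]/I^k,$$
with $\Pi$ acting by left multiplication. These are finite dimensional, since $I^j/I^{j+1}$ is a quotient of $H_1(V_\infty)^{\otimes j}$. The action extends to $\pi_1V=\Pi\rtimes\Z$, with a meridian acting by conjugation. Set
$$\Pi_u=\{g\in\Pi : g-1\in I^k\text{ for all }k\}.$$
This is the common kernel of all unipotent representations. Let $N\subset\pi_1F$ be the preimage of $\Pi_u$.

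\begin{lemma}\label{unipotent}\
\begin{itemize}
\item[(a)] The subgroup $N$ is normal in $\pi_1X$ and contains the kernel of $\pi_1X\to\pi_1V$. The quotient $\pi_1F/N$ is torsion free.
\item[(b)] A crossed homomorphism from $\Pi$ to a unipotent representation vanishes on $\Pi_u$.
\item[(c)] If $g_1,\dots,g_n\in\Pi$ lie in distinct cosets of $\Pi_u$ and $\sum c_jg_j\in I^k$ for all $k$, then every $c_j$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), note that $\Pi_u$ is characteristic in $\Pi$, hence normal in $\pi_1V$, and that $\pi_1F$ is the preimage of $\Pi$ in $\pi_1X$. A unipotent rational matrix of finite order is the identity, so $\Pi/\Pi_u$ is torsion free.

For (b), a crossed homomorphism $\varphi\colon\Pi\to A$ defines a unipotent representation on $A\oplus\Q$ by $g(v,r)=(gv+r\varphi(g),r)$. The group $\Pi_u$ acts trivially on it.

For (c), consider the matrix coefficients of rational unipotent representations. Direct sums and tensor products show that they form an algebra of functions on $\Pi$. This algebra contains the constants and separates the cosets of $\Pi_u$. It therefore contains a function equal to $1$ at $g_j$ and to $0$ at the other $g_i$. The linear extension of this function vanishes on some $I^k$, so $c_j=0$.
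\end{proof}

The next result is where Poincar\'e duality enters. For $\alpha\in H_1(F;A)$, let $\alpha^*\in H^1(F;A)$ be the class given by intersection with $\alpha$.

\begin{proposition}\label{duality}
Let $A$ be a finite dimensional rational representation of $\pi_1V$ whose restriction to $\Pi$ is unipotent. If $\alpha\in H_1(F;A)$ maps to zero in $H_1(V_\infty;A)$, then $\alpha^*$ is the restriction of a class in $H^1(V_\infty;A)$. In particular, the kernel of $H_1(F)\to H_1(V_\infty)$ is isotropic.
\end{proposition}

\begin{corollary}\label{planar}
The cover $F_N\to F$ corresponding to $N$ is planar, and $N$ is the normal closure in $\pi_1F$ of finitely many disjoint simple closed curves.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{duality}]
All chains in this proof have coefficients in $A$. Since $A$ is a local system on $V$, they form modules over $\Q[t^{\pm1}]$. Filtering $A$ by trivial $\Pi$--modules and using Theorem \ref{finite}, we see that $H_2(V_\infty,X_\infty;A)$ is finite dimensional. It is therefore a torsion module.

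Represent $\alpha$ by a cycle in the interior of $F$, and write $\alpha=\partial c$ with $c$ a $2$--chain in $V_\infty$. Then there are a nonzero $f\in\Q[t^{\pm1}]$, a $2$--chain $e$ in $X_\infty$, and a $3$--chain $d$ in $V_\infty$ with
$$fc=e+\partial d.$$
Let $u_+\in\Q((t))$ and $u_-\in\Q((t^{-1}))$ be the inverses of $f$ in the two fields of Laurent series. The chains $u_\pm e$ and $u_\pm d$ are locally finite, and $u_\pm e=c-\partial(u_\pm d)$. Hence
\begin{equation}\label{bounds}
u_+e-u_-e=\partial(u_-d-u_+d).
\end{equation}

The chain $u_+e$ has boundary $\alpha$ and is supported in $F\times[-R,\infty)$ for some $R>0$. The locally finite homology of this set is zero. So, up to orientation, $u_+e$ differs from $\alpha\times[0,\infty)$ by a locally finite boundary in $X_\infty$. The same holds for $u_-e$ and $\alpha\times(-\infty,0]$. The left side of \eqref{bounds} is thus homologous in $X_\infty$ to $\pm\,\alpha\times\R$. It follows that $[\alpha\times\R]$ lies in the image of
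$$\partial\colon H_3^{\mathrm{lf}}(V_\infty,\partial V_\infty;A)\longrightarrow H_2^{\mathrm{lf}}(\partial V_\infty;A).$$
Poincar\'e duality for the noncompact manifold $V_\infty$ identifies this map, up to sign, with the restriction $H^1(V_\infty;A)\to H^1(\partial V_\infty;A)$. The dual of $[\alpha\times\R]$ restricts on $F$ to $\pm\alpha^*$, which proves the first claim.

For the second, take $A=\Q$. If $\alpha$ and $\beta$ both die in $V_\infty$, then $\alpha^*$ extends over $V_\infty$, and so $\alpha^*(\beta)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
The deck group $Q=\pi_1F/N$ of $F_N$ is a subgroup of $\Pi/\Pi_u$, so it acts on each $A_k$. Let $a,b\in N$, and let $\tilde a,\tilde b$ be their closed lifts to $F_N$. Then $\alpha=\tilde a\otimes1$ is a cycle in
$$C_1(F;A_k)=C_1(F_N)\otimes_QA_k.$$
By Lemma \ref{unipotent}(b), every crossed homomorphism from $\Pi$ to the dual representation $A_k^*$ vanishes on $a$. Since $H^1(V_\infty;A_k^*)$ is dual to $H_1(V_\infty;A_k)$, the class $\alpha$ dies in $V_\infty$.

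By Proposition \ref{duality}, $\alpha^*$ is represented by the restriction of a crossed homomorphism $\Pi\to A_k$. Applying Lemma \ref{unipotent}(b) again, we find that $\alpha^*$ vanishes on $b$. Its value on $b$ is, up to sign, the image in $A_k$ of the finite sum
$$\sum_{g\in Q}(g\tilde a\cdot\tilde b)\,g.$$
This image is zero for every $k$, so Lemma \ref{unipotent}(c) gives $\tilde a\cdot\tilde b=0$. Every class in $H_1(F_N;\Z)$ is represented by such a lift, and therefore $F_N$ is planar.

By Theorem \ref{maskit}, $N$ is normally generated by powers of disjoint simple closed curves. The curves themselves lie in $N$ because $Q$ is torsion free.
\end{proof}

Homology will rule out nonseparating curves. For separating curves we use the following lemma. If $S\subset F$ is a compact subsurface, each of whose components has connected boundary, we write $\langle\ ,\ \rangle_S$ for the cup product pairing on $H^1(S;\C)\cong H^1(S,\partial S;\C)$. We apply it to classes on $F$ or $V_\infty$ by restriction.

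\begin{lemma}\label{heisenberg}
Let $S\subset F$ be a compact connected subsurface whose boundary is a single curve lying in $N$. If $x,y\in H^1(V_\infty;\C)$ are generalized eigenvectors of $t$ with reciprocal eigenvalues, then $\langle x,y\rangle_S=0$.
\end{lemma}

\begin{proof}
The class $x\cup y$ lies in the generalized $1$--eigenspace of $H^2(V_\infty;\C)$, which is zero by Theorem \ref{finite}. Regard $x$ and $y$ as homomorphisms $\Pi\to\C$. Since $H^2(\Pi;\C)$ injects into $H^2(V_\infty;\C)$, there is a function $z\colon\Pi\to\C$ with
$$z(gg')=z(g)+z(g')+x(g)y(g').$$
Thus
$$g\longmapsto\begin{pmatrix}1&x(g)&z(g)\\0&1&y(g)\\0&0&1\end{pmatrix}$$
is a unipotent representation of $\Pi$, and it must kill $\partial S$. Write $\partial S=\prod[a_j,b_j]$ in terms of standard generators of $\pi_1S$. The corner entry of its image is
\begin{equation*}
\sum_j\big(x(a_j)y(b_j)-x(b_j)y(a_j)\big)=\pm\langle x,y\rangle_S.\qedhere
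\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{anisotropic}]
By Lemma \ref{unipotent}(a), it suffices to show that $N$ is trivial. Suppose not. By Corollary \ref{planar}, $N$ contains an essential simple closed curve $\gamma$.

The kernel of $H_1(F)\to H_1(V_\infty)$ is invariant under $h$, and it is isotropic by Proposition \ref{duality}. Since $K$ is $\Q$--anisotropic, this kernel is zero. By Lemma \ref{unipotent}(b) with trivial coefficients, $\gamma$ is null-homologous in $V_\infty$. So $\gamma$ is null-homologous in $F$, and it bounds a subsurface $S\subset F$ of genus $g(S)>0$.

Choose a basis $x_1,\dots,x_{2g}$ of $H^1(F;\C)$ consisting of generalized eigenvectors. Let $y_1,\dots,y_{2g}$ be the dual basis, so that $\langle x_i,y_j\rangle_F=\delta_{ij}$. Because the pairing is invariant, $y_i$ is a generalized eigenvector whose eigenvalue is reciprocal to that of $x_i$. The restriction $H^1(V_\infty;\C)\to H^1(F;\C)$ is equivariant and onto. Hence $x_i$ and $y_i$ lift to generalized eigenvectors on $V_\infty$ with the same eigenvalues, and Lemma \ref{heisenberg} gives $\langle x_i,y_i\rangle_S=0$ for all $i$.

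On the other hand, $\gamma$ splits $H^1(F;\C)$ as the orthogonal sum of $H^1(S;\C)$ and a complement. If $E$ is the projection to the first summand, then $\langle x,y\rangle_S=\langle Ex,y\rangle_F$. Therefore
$$0=\sum_i\langle x_i,y_i\rangle_S=\sum_i\langle Ex_i,y_i\rangle_F=\operatorname{tr}E=2g(S),$$
a contradiction.
\end{proof}

It remains to verify anisotropy, which we do by comparing signature jumps with multiplicities as in \cite{allen, livingston}.

\begin{proposition}\label{jumps}
Let $K$ be fibered. Suppose that each irreducible factor $f\in\Q[t]$ of $\Delta_K$ has a root on the unit circle at which $\sigma_K$ jumps by $\pm2k$, where $k$ is the multiplicity of $f$. Then $K$ is $\Q$--anisotropic.
\end{proposition}

\begin{proof}
Suppose that $W\subset H_1(F)$ is nonzero, invariant and isotropic. Let $f$ be an irreducible factor of the characteristic polynomial of $h$ on $W$, and let $\omega$ be a root of $f$ as in the hypothesis. The generalized $\omega$--eigenspace of $H_1(F;\C)$ has dimension $k$. By Theorem \ref{signatures}(a) its signature is $\pm k$, so it is definite. But $W\otimes\C$ contains an $\omega$--eigenvector $x$ together with $\bar x$, and so $x\cdot\bar x=0$. This is impossible.
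\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The unknot is concordance injective because its group is detected by homology. Concordance injectivity is preserved by mirroring, so we may take $K=T(p,q)$ with $p,q\geq2$. This knot is fibered. By Theorem \ref{signatures}(b), each irreducible factor of $\Delta_K$ is a cyclotomic polynomial $\phi_c$ of multiplicity one, and $\sigma_K$ jumps by $-2$ at $e^{2\pi i/c}$. Now apply Proposition \ref{jumps} and Theorem \ref{anisotropic}.
\end{proof}

\section{Towards more general knots}\label{general}

The proof of Theorem \ref{main} applies equally to connected sums of positive torus knots, since all of the jumps at $e^{2\pi i/c}$ have the same sign. For differences the jumps may cancel. In this section we show that, for graph knots, a single jump for each companion is enough.

A \emph{graph knot} is a knot obtained from the unknot by cabling and connected sums. The JSJ components of its exterior are torus knot exteriors, cable spaces, and composing spaces $\Sigma\times S^1$ with $\Sigma$ planar. By a \emph{companion} of a nontrivial graph knot $K$ we mean a knot whose exterior is cut off from $X$ by one of the following: the torus $\partial X$, a JSJ torus, or a torus $\gamma\times S^1$ in a composing space, with $\gamma\subset\Sigma$ essential. In particular, $K$ is one of its own companions.

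\begin{theorem}\label{graph}
Let $K$ be a nontrivial graph knot. If the signature function of every companion of $K$ has a jump, then $K$ is concordance injective.
\end{theorem}

We use the standard description of the monodromy of a graph knot.

\begin{theorem}[see \cite{EN}]\label{structure}
A nontrivial graph knot is fibered. The JSJ tori meet the fiber $F$ in a multicurve $\Gamma$ that cuts $F$ into pieces of negative Euler characteristic, and the following hold.
\begin{itemize}
\item[(a)] Each piece is the fiber of a fibration of a JSJ component over the circle, and is transverse to the Seifert fibers.
\item[(b)] Each boundary curve of a piece is the longitude of a companion. If the piece lies in a composing space, then so is each essential simple closed curve in it.
\item[(c)] Some power of $h$ is freely isotopic to a product of nonzero powers of the Dehn twists about all the curves of $\Gamma$.
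\item[(d)] Up to isotopy, $F$ meets the exterior of a companion $J$ in $w\geq1$ copies of the fiber of $J$. The map $h$ permutes these cyclically, and $h^w$ acts on each as the monodromy of $J$.
\end{itemize}
\end{theorem}

We also need two facts about free groups. A group is \emph{fully residually free} if each finite set of nontrivial elements stays nontrivial under some homomorphism to a free group.

\begin{theorem}[\cite{BB, GB}]\label{baumslag}\
\begin{itemize}
\item[(a)] A free product of finitely many free groups and closed orientable surface groups is fully residually free.
\item[(b)] Let $u_1,\dots,u_r$ be nontrivial elements of a free group such that $[u_j,u_{j+1}]\neq1$ for $1\leq j<r$. Then $u_1^n\cdots u_r^n\neq1$ for all large $n$.
\end{itemize}
\end{theorem}

Fix a nontrivial graph knot $K$ and a concordance exterior $V$, and define $N$ as before. Theorem \ref{graph} follows at once from Lemma \ref{unipotent}(a) and the next two propositions.

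\begin{proposition}\label{longitude}
If $N$ is nontrivial, then it contains the longitude of a companion.
\end{proposition}

\begin{proposition}\label{nojump}
If $N$ contains the longitude of a companion $J$, then $\sigma_J$ has no jumps.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{longitude}]
Suppose first that $N_S=N\cap\pi_1S$ is nontrivial for some piece $S$, lying in the JSJ component $M$. The cover of $S$ corresponding to $N_S$ is a subsurface of $F_N$, so it is planar. Recall that a curve lies in $N$ as soon as a nonzero power of it does.

If $M$ is a composing space, Theorem \ref{maskit} gives an essential simple closed curve of $S$ that lies in $N$. We are then done by Theorem \ref{structure}(b).

Otherwise, the base orbifold $O$ of $M$ is a disk with two cone points or an annulus with one. By Theorem \ref{structure}(a), $\pi_1S$ is normal in $\pi_1M$ and injects into $\pi_1^{\mathrm{orb}}O$. Since $N$ is normal in $\pi_1X$, the subgroup $N_S$ is normal in $\pi_1^{\mathrm{orb}}O$. Deleting the cone points and their preimages, we obtain a regular planar cover of a sphere with three holes. Every essential simple closed curve on a sphere with three holes is peripheral. So by Theorem \ref{maskit}, $N_S$ is normally generated in $\pi_1^{\mathrm{orb}}O$ by powers of cone point loops and of boundary loops. The former have finite order and lie in the free group $\pi_1S$, so they are trivial. Hence $N_S$ contains a nonzero power of a boundary curve of $S$, and Theorem \ref{structure}(b) applies again.

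Now suppose that $N$ meets the group of every piece trivially. We show that $N$ is trivial. Consider the action of $\pi_1F$ on the tree dual to the lifts of $\Gamma$, and place the basepoint in a piece, corresponding to a vertex $v$. Every vertex stabilizer injects into $Q=\pi_1F/N$. If $g\in N$ is nontrivial, then $gv\neq v$. Let $e_1,\dots,e_r$ be the edges of the geodesic from $v$ to $gv$.

Let $D$ be the product of twists in Theorem \ref{structure}(c). It preserves $N$, since $N$ is normal in $\pi_1X$. Twisting inserts a power of a curve of $\Gamma$ at each point where $g$ crosses $\Gamma$. Therefore
$$D^n(g)=u_1^nu_2^n\cdots u_r^n\,g\qquad\text{for all }n,$$
where $u_j$ is a nontrivial element of the stabilizer of $e_j$. It follows that $u_1^n\cdots u_r^n=1$ in $Q$ for all $n$.

The elements $u_j$ and $u_{j+1}$ lie in a common vertex stabilizer. They stabilize distinct boundary lines in the universal cover of a piece, and the piece has negative Euler characteristic, so they do not commute. Thus all $u_j$ and all $[u_j,u_{j+1}]$ are nontrivial in $Q$. By Corollary \ref{planar}, $Q$ is the fundamental group of $F$ with disks attached along disjoint simple closed curves. It is therefore a free product of a free group and closed orientable surface groups. By Theorem \ref{baumslag}(a), we can map $Q$ to a free group so that all $u_j$ and $[u_j,u_{j+1}]$ remain nontrivial. This contradicts Theorem \ref{baumslag}(b).
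\end{proof}

\begin{proof}[Proof of Proposition \ref{nojump}]
Let $S$ be the union of the $w$ copies of the fiber of $J$ given by Theorem \ref{structure}(d). The boundary curves of $S$ are conjugate in $\pi_1X$, so they all lie in $N$. Let $U$ be the image of $H^1(V_\infty;\C)$ in $H^1(S;\C)$.

Consider two generalized eigenvectors $x,y\in H^1(V_\infty;\C)$. If their eigenvalues are reciprocal, then $\langle x,y\rangle_S=0$ by Lemma \ref{heisenberg}, applied to each component of $S$. If not, then $\langle x,y\rangle_S=0$ because the pairing is invariant under $t$. So $U$ is isotropic, and has at most half the dimension of $H^1(S;\C)$.

The annihilator of $U$ is the complexification of the kernel $W$ of $H_1(S)\to H_1(V_\infty)$. Hence $W$ has at least half the dimension of $H_1(S)$. By Proposition \ref{duality}, $W$ is isotropic, so it has exactly half the dimension. It is also invariant under $h^w$. Thus the Milnor signatures of $h^w$ on $H_1(S)$ vanish. By Theorem \ref{structure}(d), these signatures are $w\,\mu_J(\omega)$, and the result follows from Theorem \ref{signatures}(a).
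\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
For (a), the companions of a nontrivial iterated torus knot are again nontrivial iterated torus knots. By Theorem \ref{graph}, it suffices to show that the signature function of such a knot has a jump. Write the knot as the $(p,q)$--cable of an iterated torus knot $J$, with $p\geq2$, and use Theorem \ref{signatures}(d).

If $|q|=1$, then $J$ is nontrivial and the signature function is $\sigma_J(\omega^p)$. This has a jump, by induction on the number of cablings. If $|q|\geq2$, then $\sigma_{T(p,q)}$ jumps exactly at the points $e^{2\pi ik/pq}$ with $p\nmid k$ and $q\nmid k$, by Theorem \ref{signatures}(a) and (b). This set is not invariant under multiplication by $e^{2\pi i/p}$, since it contains the point with $k=1$ and since $p$ divides $1+jq$ for some $j$. The set of jumps of $\sigma_J(\omega^p)$ is invariant under this multiplication. So the jumps of the two terms cannot all cancel.

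For (b), the companions are the connected sums of nonempty subcollections of the summands. If no summand is the mirror image of another, each companion is a nonzero linear combination of positive torus knots. Its signature function has a jump by Theorem \ref{signatures}(c), and Theorem \ref{graph} applies.

Conversely, suppose that $K=R\,\#\,K'$, where $R=T\,\#\,{-T}$ for a nontrivial torus knot $T$. Take the connected sum of a concordance from $R$ to the unknot with the product concordance on $K'$. The longitude of $R$ is nontrivial in the group of $K$. In the complement of this concordance it is homotopic to the longitude of the unknot, so it dies.
\end{proof}

\begin{example}
The knot $K=T(2,3)\,\#\,{-T(2,9)}$ has Alexander polynomial $\phi_6^2\,\phi_{18}$. The jumps of the two summands at $e^{2\pi i/6}$ cancel, so Proposition \ref{jumps} does not apply. Its companions are $T(2,3)$, $-T(2,9)$ and $K$. The signature function of the first jumps at $e^{2\pi i/6}$, and those of the other two jump at $e^{2\pi i/18}$. By Theorem \ref{graph}, $K$ is concordance injective.
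\end{example}

\end{document}
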